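\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\stab}{{\rm STAB}}
\newcommand{\qstab}{{\rm QSTAB}}
\newcommand{\thbo}{{\rm TH}}
\newcommand{\be}{{\rm BETA}}
\newtheorem{myclaim}{Claim}

\begin{document}

\title{$\hbar$-Perfection of Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph $G$ is $\hbar$-perfect if, for Pauli strings that anticommute exactly along the edges of $G$, the squared expectation values in every quantum state form a point of the stable set polytope $\stab(G)$. Xu et al.\ asked for a characterization of these graphs. We prove that every connected claw-free graph with a simplicial clique is $\hbar$-perfect; these are the graphs of the free-fermion models of Chapman, Elman and Mann. We then show that every connected claw-free graph with stability number at least $200$ is $\hbar$-perfect, and that stability number $4$ suffices outside the class of fuzzy circular interval graphs. There are counterexamples with stability numbers $2$ and $3$.
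\end{abstract}

\section{Introduction}

This paper deals with a convex relaxation of the stable set polytope that comes from quantum information theory, and with the graphs for which this relaxation is exact.

For a graph $G=(V,E)$, let $\stab(G)$ be the convex hull of the incidence vectors of its stable sets. We write $\alpha(G,w)$ for the largest weight of a stable set, $\alpha(G)$ for its largest size, and $x(U)=\sum_{v\in U}x_v$. The nonnegative vectors with $x(C)\le 1$ for all cliques $C$ form the polytope $\qstab(G)$, which equals $\stab(G)$ if and only if $G$ is perfect \cite{Chvatal}. The theta body $\thbo(G)$ lies between the two.

\paragraph{A quantum relaxation and $\hbar$-perfect graphs.}
A \emph{realization} of $G$ is a family $(S_v)_{v\in V}$ of Hermitian matrices with $S_v^2=1$, in which $S_u$ and $S_v$ anticommute if $uv\in E$ and commute otherwise. Every graph has a realization by Pauli strings. A unit vector $\psi$ defines
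\begin{equation}\label{eq:mx}
m_v=\langle\psi,S_v\psi\rangle,\qquad x_v=m_v^2\qquad(v\in V).
\end{equation}
The \emph{beta body} $\be(G)$ consists of the nonnegative vectors dominated by a convex combination of such vectors $x$. The \emph{beta number} $\beta(G,w)$ is the maximum of $w^Tx$ over $\be(G)$. Neither depends on the realization, and
\[
\stab(G)\subseteq\be(G)\subseteq\thbo(G),
\]
see \cite{dGHG,HO,XSW,Xu25}. Following Xu et al.~\cite{Xu25}, $G$ is \emph{$\hbar$-perfect} if $\be(G)=\stab(G)$. For such graphs, tight uncertainty relations and the sample complexity of single-copy shadow tomography reduce to linear programs over $\stab(G)$ \cite{Xu25,Xu26}.

It was conjectured in \cite{dGHG} that $\beta$ and $\alpha$ always agree, but the odd antihole $\overline C_7$ is a counterexample \cite{XSW}. This led to the following problem, which is left open in \cite{Xu25}.

\begin{problem}\label{prob}
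Which graphs are $\hbar$-perfect?
\end{problem}

The answer is known to be positive for perfect and $h$-perfect graphs, for the graphs realizable on two qubits, and for graphs built from these by certain operations. Graphs with at most nine nodes have been examined by computer \cite{Xu25}.

\paragraph{$\hbar$-perfection of claw-free graphs.}
We study Problem~\ref{prob} for \emph{claw-free graphs}, that is, graphs in which no node has three pairwise nonadjacent neighbors. The class is central on the physical side as well. A nonempty clique $K$ is \emph{simplicial} if $N(v)\setminus K$ is a clique for every $v\in K$. Hamiltonians $\sum_vc_vS_v$ on connected claw-free graphs with a simplicial clique can be solved by free fermions \cite{CEM}. They include the Jordan--Wigner models and Fendley's model \cite{Fendley}.

We take our plan from Bianchi, Escalante, Nasini and Wagler \cite{BENW}, who determined the claw-free graphs for which one round of the Lov\'asz--Schrijver operator $\mathrm{LS}_+$ gives $\stab(G)$. They test the relaxation on facet-defining subgraphs, and treat strip compositions and fuzzy circular interval graphs separately. In their setting the outcome is that very few facets are reached. For the beta body the same division gives the opposite outcome.

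\begin{theorem}\label{thm:main}
A connected claw-free graph $G$ is $\hbar$-perfect in each of the following cases:
\begin{itemize}
\item[(i)] $G$ has a simplicial clique;
\item[(ii)] $\alpha(G)\ge4$ and $G$ is not a fuzzy circular interval graph;
\item[(iii)] $\alpha(G)\ge200$.
\end{itemize}
\end{theorem}

Some bound on $\alpha(G)$ is needed in (iii). The sixth power of the cycle $C_{21}$ is connected and claw-free, has stability number $3$, and contains $\overline C_7$ on every third node. We do not claim that $200$ is best possible.

Section~\ref{sec:state} collects the known results on $\hbar$-perfect graphs and claw-free graphs that we need. Section~\ref{sec:proofs} proves the three parts of Theorem~\ref{thm:main} in turn. We end with some consequences and with the cases that remain open.

\section{State-of-the-Art}\label{sec:state}

\subsection{About $\hbar$-perfect graphs}

Induced subgraphs and disjoint unions of $\hbar$-perfect graphs are $\hbar$-perfect \cite{Xu25}. To prove that $G$ is $\hbar$-perfect, we have to show that every vector $x$ of the form \eqref{eq:mx} lies in $\stab(G)$.

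For $U\subseteq V$ put $h_U=\sum_{v\in U}m_vS_v$. If $C$ is a clique, then $h_C^2=x(C)$ and $\langle\psi,h_C\psi\rangle=x(C)$. Hence its \emph{slack} satisfies
\begin{equation}\label{eq:slack}
s(C):=1-x(C)=\|(h_C-1)\psi\|^2\ge0 .
\end{equation}
In particular, $x\in\qstab(G)$.

For a complex vector $c$ indexed by $V$, define the \emph{transfer operator}
\[
T_G(c)=\sum_{I\text{ stable}}\ \prod_{v\in I}c_vS_v ,\qquad\text{and write}\qquad T_G(uc)=\sum_{j=0}^{\alpha(G)}u^jQ_j(c).
\]
Then $Q_0=1$, the operator $H(c):=Q_1(c)=\sum_vc_vS_v$ is the Hamiltonian, and
\begin{equation}\label{eq:square}
H(c)^2=\sum_vc_v^2+2Q_2(c).
\end{equation}
The next fact is due to Fendley \cite{Fendley} for his model, and to Elman, Chapman and Flammia \cite{ECF} in general. We recall its short proof.

\begin{lemma}[\cite{ECF}]\label{lem:commute}
If $G$ is claw-free, then the operators $Q_j(c)$ commute.
\end{lemma}

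\begin{proof}
Expand $Q_jQ_k$ as a sum over pairs $(I,I')$ of stable sets. The components of $G[I\triangle I']$ are paths and even cycles. Suppose that some component is a path with an odd number of edges. Exchanging $I$ and $I'$ on the first such path preserves their sizes and changes the sign of the term, so these terms cancel. In each remaining term, the factors belonging to $I$ and $I'$ commute. $\Box$
\end{proof}

Chapman, Elman and Mann \cite{CEM} proved that if $G$ is connected, claw-free and has a simplicial clique, then the eigenvalues of $H(c)$, for real $c$, have the form $\pm\varepsilon_1\pm\dots\pm\varepsilon_{\alpha(G)}$ with real $\varepsilon_k$ and $\sum_k\varepsilon_k^2=\|c\|^2$. By the Cauchy--Schwarz inequality, this gives the \emph{rank constraint} $x(V)\le\alpha(G)$. Rank constraints suffice for line graphs \cite{Edmonds}. They do not suffice for claw-free graphs, whose facets can have arbitrarily many different coefficients \cite{PW}. The difficulty in Theorem~\ref{thm:main}(i) lies in these weighted inequalities.

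\subsection{About claw-free graphs}

A graph is a \emph{fuzzy circular interval graph} if its nodes can be mapped to a circle carrying a finite family of closed intervals so that the following holds.
\begin{itemize}
\item No interval contains another, and no two intervals have a common end.
\item Any two adjacent nodes are mapped into a common interval.
\item Two nonadjacent nodes in a common interval are mapped to its two ends, one to each.
\end{itemize}
For an interval $J$, let $A_J$ and $B_J$ be the sets of nodes at its first and at its last end, in clockwise order. We call $(A_J,B_J)$ a \emph{fuzzy pair}. Different fuzzy pairs are disjoint. Both $A_J$ and $B_J$ are cliques, and the nodes within either one have the same neighbors outside $A_J\cup B_J$.

Eisenbrand, Oriolo, Stauffer and Ventura described the facets for these graphs.

\begin{theorem}[\cite{EOSV}]\label{thm:eosv}
If $G$ is a fuzzy circular interval graph, then $\stab(G)$ is described by nonnegativity, clique and clique family inequalities.
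\end{theorem}

A clique family inequality has the form $q\,x(W)+(q-1)\,x(W')\le qk$, with disjoint sets $W,W'$ and an integer $q\ge1$. We use only that its nonzero coefficients differ by a factor of at most $2$.

The other connected claw-free graphs with $\alpha(G)\ge4$ are composed of strips. We need the following weak form of the global structure theorem of Chudnovsky and Seymour. The outcomes of their theorem that we omit have stability number at most $3$.

\begin{theorem}[{\cite[7.2]{CS}}]\label{thm:cs}
Let $G$ be a connected claw-free graph with $\alpha(G)\ge4$ that is not a fuzzy circular interval graph. Then $V$ has a partition into at least two nonempty parts $V_i$, and there is a family of cliques, called hubs, such that
\begin{itemize}
\item every edge between different parts lies in a hub;
\item every part meets at most two hubs, and a node in two hubs is a part by itself;
\item for every hub $K$ and $v\in K\cap V_i$, the set $N(v)\cap(V_i\setminus K)$ is a clique.
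\end{itemize}
\end{theorem}

\section{$\hbar$-Perfection of claw-free graphs}\label{sec:proofs}

\subsection{Graphs with a simplicial clique}

Call a claw-free graph \emph{real-rooted} if $T_G(uc)$ is invertible for every realization, every $c\in\R^V$ and every non-real $u$.

For real $c$, the $Q_j(c)$ are commuting Hermitian matrices, so they have an orthonormal basis of common eigenvectors. If $G$ is real-rooted, then on each such vector $T_G(uc)$ acts as $\prod_{k=1}^{\alpha(G)}(1+u\eta_k)$ with real numbers $\eta_k$. Here $\sum_k\eta_k$ is the eigenvalue of $H(c)$, and \eqref{eq:square} gives
\begin{equation}\label{eq:eta}
\sum_k\eta_k^2=\|c\|^2 .
\end{equation}

The following lemma is implicit in \cite{CEM}. We give a direct proof, based on the intertwining identity \eqref{eq:intertwine} from \cite{Fendley,ECF,CEM}.

\begin{lemma}\label{lem:real}
A claw-free graph in which every component has a simplicial clique is real-rooted.
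\end{lemma}

\begin{proof}
We use induction on $|V|$. The transfer operator is a product over the components, so we may assume that $G$ is connected. Let $K$ be a simplicial clique.

Each component of $G-K$ contains a nonempty clique $K_v=N(v)\setminus K$ with $v\in K$. For $v'\in K_v$, the neighbors of $v'$ outside $K\cup K_v$ are not adjacent to $v$. They form a clique, since $G$ is claw-free. Thus $K_v$ is simplicial in $G-K$, and $G-K$ is real-rooted by induction.

Let $\sigma_x,\sigma_z$ be the Pauli matrices. Replace $S_v$ by $S_v\otimes\sigma_z$ for $v\in K$ and by $S_v\otimes1$ otherwise, and put $\chi=1\otimes\sigma_x$. The original realization is a direct summand of the new one. Together with $\chi$, the new one realizes $G$ with an extra node whose neighborhood is $K$. This graph is claw-free because $K$ is simplicial.

Fix a real $c$ and a non-real $u$. Put $H=H(c)$, $T=T_G(uc)$ and $T_0=T_{G-K}(uc)$. A stable set meets $K$ at most once, so $2T_0=T+\chi T\chi$. Lemma~\ref{lem:commute} for the extended graph gives $[H+t\chi,\,T+ut\chi T_0]=0$ for all $t$. The constant term says $[H,T]=0$. The linear term, with $2\chi T_0=\chi T+T\chi$, says
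\begin{equation}\label{eq:intertwine}
\Big(\chi+\frac u2[H,\chi]\Big)T=T\Big(\chi-\frac u2[H,\chi]\Big).
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\ker T$. It commutes with $H$, since $H$ is Hermitian and preserves $\ker T$. By \eqref{eq:intertwine}, the operator $\chi-\frac u2[H,\chi]$ also preserves $\ker T$. Hence $Y=(1-\Pi)\chi\Pi$ satisfies $[H,Y]=\frac2uY$. The map $[H,\cdot\,]$ has only real eigenvalues, so $Y=0$.

Therefore $\chi$ preserves $\ker T$, and $T_0$ vanishes on $\ker T$. As $T_0$ is invertible, $\ker T=0$. $\Box$
\end{proof}

The next theorem treats all weights at once, without any description of the facets. If each $c_v$ oscillates with frequency $w_v$, then the frequencies in $T_G(c)$ are bounded by $\alpha(G,w)$. We exploit this through the maximum principle, as in the classical proof of Bernstein's inequality.

\begin{theorem}\label{thm:criterion}
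Every real-rooted claw-free graph is $\hbar$-perfect.
\end{theorem}

\begin{proof}
Let $m$ and $x$ be as in \eqref{eq:mx}. It suffices to prove $w^Tx\le a:=\alpha(G,w)$ for every nonnegative integer vector $w$.

We use the Laguerre polynomial
\[
L_n(t)=\sum_{j=0}^n\binom nj\frac{(-t)^j}{j!}=\prod_{l=1}^n\Big(1-\frac t{t_l}\Big).
\]
Its zeros $t_l$ are positive, and $|L_n(t)|\le e^{t/2}$ for $t\ge0$ \cite[(7.21.3)]{Szego}. Put $u_l=\sqrt{4n/t_l}$, so that $\prod_l(1+u_l\eta)(1-u_l\eta)=L_n(4n\eta^2)$. For complex $z$ define
\[
c_v(z)=m_v\sin(w_vz),\qquad F(z)=\prod_{l=1}^nT_G\big(u_lc(z)\big)\,T_G\big(-u_lc(z)\big).
\]

\begin{myclaim}\label{cl:upper}
For $\tau>0$ we have $\|F(i\tau)\|\le\exp\big(2n\tau(a+w^Tx)\big)$.
\end{myclaim}
\noindent
The term of a stable set $I$ has degree at most $w(I)\le a$ as a trigonometric polynomial in $z$. So $F$ is a matrix-valued trigonometric polynomial of degree at most $2na$.

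For real $z$, the matrix $F(z)$ is Hermitian with eigenvalues $\prod_kL_n(4n\eta_k^2)$, where the $\eta_k$ belong to $c(z)$. The bound on $L_n$ and \eqref{eq:eta} give
\[
\|F(z)\|\le\exp\Big(2n\sum_vx_v\sin^2(w_vz)\Big)=\exp\Big(n\sum_vx_v\big(1-\cos(2w_vz)\big)\Big).
\]
Consequently,
\[
\Phi=e^{2inaz}F(z)\exp\Big(-n\sum_vx_v\big(1-e^{2iw_vz}\big)\Big)
\]
is an entire function of $\zeta=e^{iz}$ with $\|\Phi\|\le1$ on the unit circle. By the maximum principle, $\|\Phi\|\le1$ at $\zeta=e^{-\tau}$. The claim follows from $1-e^{-2w_v\tau}\le2w_v\tau$.
$\Diamond$

\begin{myclaim}\label{cl:lower}
For $0\le\eta<\frac12$ we have
\[
\liminf_{n\to\infty}\frac1{2n}\log L_n(-4n\eta^2)\ge\eta\big(2+\log(1-2\eta)\big).
\]
\end{myclaim}
\noindent
The case $\eta=0$ is clear. Otherwise all terms of $L_n(-4n\eta^2)$ are positive, and the term with $j=\lfloor2n\eta\rfloor$ is at least
\[
\frac{\big((n-j)\,4n\eta^2\big)^j}{(j!)^2}\ge(1-2\eta)^j\Big(\frac{j^j}{j!}\Big)^2 .
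\]
Now use $\log(j^j/j!)=j-O(\log j)$.
$\Diamond$\\

We have $c(i\tau)=ib$ for the real vector $b$ with $b_v=m_v\sinh(w_v\tau)$. Let $\tau$ be so small that $\|b\|<\frac14$. Choose a common eigenvector of the $Q_j(b)$ whose numbers $\eta_k$ satisfy $|\sum_k\eta_k|=\|H(b)\|$. On this vector $F(i\tau)$ has the eigenvalue $\prod_kL_n(-4n\eta_k^2)$, and $|\eta_k|\le\|b\|$ by \eqref{eq:eta}. Letting $n\to\infty$ in Claims \ref{cl:upper} and \ref{cl:lower}, we obtain
\[
\big(2+\log(1-2\|b\|)\big)\,\|H(b)\|\le\tau\,(a+w^Tx).
\]
Divide by $\tau$ and let $\tau\to0$. Since $b_v/\tau\to w_vm_v$, this yields
\[
2\,w^Tx=2\Big\langle\psi,\sum_vw_vm_vS_v\,\psi\Big\rangle\le2\Big\|\sum_vw_vm_vS_v\Big\|\le a+w^Tx .
\]
Hence $w^Tx\le a$. $\Box$
\end{proof}

Lemma~\ref{lem:real} and Theorem~\ref{thm:criterion} give part (i) of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:simplicial}
Every connected claw-free graph with a simplicial clique is $\hbar$-perfect.
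\end{corollary}

\subsection{Graphs composed of strips}

\begin{corollary}\label{cor:strips}
Let $G$ be a connected claw-free graph with $\alpha(G)\ge4$ that is not a fuzzy circular interval graph. Then $G$ is $\hbar$-perfect.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:cs}. As $G$ is connected, there is a nonempty hub $K$. Let $v\in K\cap V_i$. If $v$ lies in a second hub $K'$, then $V_i=\{v\}$ and $N(v)\setminus K\subseteq K'$. Otherwise $N(v)\setminus K\subseteq V_i\setminus K$. In both cases $N(v)\setminus K$ is a clique. So $K$ is simplicial, and Corollary~\ref{cor:simplicial} applies. $\Box$
\end{proof}

\subsection{Fuzzy circular interval graphs}

These graphs need not have a simplicial clique, so we argue differently. We show that the circle can be cut open at a cost bounded by the slack of three nearby cliques. If the circle is long, the slack in other places pays for two such cuts.

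Throughout, $m$ and $x$ are as in \eqref{eq:mx}. For disjoint cliques $X,Y$ put
\[
R(X,Y)=\frac12[h_X,h_Y]=\sum_{\substack{u\in X,\ v\in Y\\ uv\in E}}m_um_vS_uS_v,\qquad\rho(X,Y)=\|R(X,Y)\psi\|^2 .
\]
The operator $R(X,Y)$ is anti-Hermitian. Let $\pi(X,Y)$ be the least value $x(U)$ of a set $U$ that meets every non-edge between $X$ and $Y$. The following lemma holds in every graph.

\begin{lemma}\label{lem:local}
Let $X,W,Y$ be disjoint sets such that $X\cup W$ and $W\cup Y$ are cliques, and put $\lambda=1-x(W)$.
\begin{itemize}
\item[(a)] $\rho(X,Y)\le2\lambda\big(s(X\cup W)+s(W\cup Y)\big)$.
\item[(b)] Let $A_i\subseteq X$ and $B_i\subseteq Y$ be pairwise disjoint sets such that every induced $4$-cycle of $G[X\cup Y]$ lies in some $A_i\cup B_i$. Then
\[
\rho(X,Y)={\sum}'x_ux_v+\sum_i\rho(A_i,B_i),
\]
where $\sum'$ runs over the edges $uv$ between $X$ and $Y$ that lie in no $A_i\cup B_i$.
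\item[(c)] For $A\subseteq X$ and $B\subseteq Y$ we have $\rho(A,B)\ge x(A)x(B)-\lambda\,\pi(A,B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $R=R(X,Y)$. We have $(h_X+h_Y)(h_X-h_Y)=x(X)-x(Y)-2R$. As $R$ is anti-Hermitian, it follows that
\[
2\|R\psi\|\le\|h_X+h_Y\|\,\|(h_X-h_Y)\psi\| .
\]
The first factor is at most $2\sqrt\lambda$, since $x(X),x(Y)\le\lambda$. The second is at most $\sqrt{s(X\cup W)}+\sqrt{s(W\cup Y)}$, by \eqref{eq:slack} and $h_X-h_Y=(h_{X\cup W}-1)-(h_{W\cup Y}-1)$. Squaring gives (a).

(b) Expand $R^*R=-R^2$. The square belonging to an edge $uv$ contributes $x_ux_v$. Consider the cross terms of two edges $uv,u'v'$ with $u,u'\in X$.
\begin{itemize}
\item If the edges share a node, or exactly one of $uv',u'v$ is an edge, then $S_uS_v$ and $S_{u'}S_{v'}$ anticommute and the cross terms cancel.
\item If the four nodes form a clique, the cross terms cancel against those of $uv',u'v$.
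\end{itemize}
Only the terms of induced $4$-cycles remain. The same expansion holds for each $R(A_i,B_i)$, and comparing them gives (b).

(c) Put $\Gamma=\frac12(h_Ah_B+h_Bh_A)$. Then $\Gamma^2+R(A,B)^*R(A,B)=x(A)x(B)$. Let $A_0\cup B_0$, with $A_0\subseteq A$ and $B_0\subseteq B$, attain $\pi=\pi(A,B)$. Put $A_1=A\setminus A_0$, $B_1=B\setminus B_0$, $a_j=x(A_j)$ and $b_j=x(B_j)$. Since $A_1\cup W\cup B_1$ is a clique, $a_1+b_1\le\lambda$.

If $a_1b_1\le a_0b_0$, then $x(A)x(B)\le b_0\,x(A)+a_0\,x(B)\le\lambda\pi$, and there is nothing to prove.

Otherwise, let $\xi$ be a unit vector and measure angles by the real part of the inner product. Anticommuting Hermitian matrices map $\xi$ to orthogonal vectors. So $h_{A_1}\xi$ is orthogonal to $h_{B_1}\xi$, and it makes the angle $\theta_A=\arctan\sqrt{a_0/a_1}$ with $h_A\xi$. Define $\theta_B$ in the same way. Then $\theta_A+\theta_B$ is less than a right angle, and the angle between $h_A\xi$ and $h_B\xi$ differs from a right angle by at most $\theta_A+\theta_B$. Hence
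\[
|\langle\xi,\Gamma\xi\rangle|\le\sqrt{x(A)x(B)}\,\sin(\theta_A+\theta_B)=\sqrt{a_0b_1}+\sqrt{a_1b_0}\le\sqrt{\lambda\pi},
\]
by the Cauchy--Schwarz inequality. Thus $\Gamma^2\preceq\lambda\pi$, which gives (c). $\Box$
\end{proof}

\begin{theorem}\label{thm:circular}
Every connected fuzzy circular interval graph $G$ with $\alpha(G)\ge200$ is $\hbar$-perfect.
\end{theorem}

\begin{proof}
Mark the positions of $200$ pairwise nonadjacent nodes on the circle. An interval containing two marks has them as its ends. Hence two intersecting intervals together contain at most two marks. In particular, a few intervals never cover the circle, so the words ``before'' and ``after'' make sense locally.

Let $w^Tx\le\alpha(G,w)$ be a facet-defining inequality of $\stab(G)$ other than a nonnegativity constraint. We prove that our vector $x$ satisfies it. Delete the nodes of weight zero, keeping the intervals and the marks, and call the remaining graph $G$ again. By Theorem~\ref{thm:eosv}, we may scale $w$ so that $1\le w_v\le2$ for all $v$.

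We first remove the fuzziness, by a variant of the reduction in \cite{EOSV}. Let $G^-$ arise from $G$ by deleting, in each fuzzy pair $(A,B)$, all edges $ab$ with $a\in A$, $b\in B$ and $w_a+w_b\le\alpha(G[A\cup B],w)$. In a stable set of $G^-$, such a pair $a,b$ can be replaced by a heaviest stable set of $G[A\cup B]$. Therefore $\alpha(G^-,w)=\alpha(G,w)$. Also $x\in\qstab(G^-)$ by \eqref{eq:slack}.

Order the nodes cyclically by position. Break ties within each $A_J$ by increasing weight and within each $B_J$ by decreasing weight. An edge \emph{spans} the segment of this order that lies between its ends in a common interval.

\begin{myclaim}\label{cl:order}
The segment spanned by an edge of $G^-$ is a clique of $G^-$. Hence the maximal cliques of $G^-$ are segments, and no edge of $G^-$ jumps over one of them. A maximal clique containing a node of $A_J$ contains all later nodes of $A_J$. One containing a node of $B_J$ contains all earlier nodes of $B_J$.
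\end{myclaim}
\noindent
Two nodes in an interval $J$ are adjacent in $G^-$ unless one is in $A_J$, the other is in $B_J$, and their total weight is at most $\alpha(G[A_J\cup B_J],w)$. Moving either node towards the other within $A_J$ or $B_J$ does not decrease this total. This gives the first assertion. It also shows that closed neighborhoods grow along $A_J$ and shrink along $B_J$, which gives the last two.
$\Diamond$\\

Suppose that the gap between two consecutive nodes is spanned by no edge of $G^-$. Then $G^-$ is an interval graph and hence perfect, so $x\in\stab(G^-)$ and we are done. From now on, assume that every gap is spanned.

Starting anywhere, partition the cyclic order greedily into segments $K_1,\dots,K_t$, each a clique of $G^-$ and as long as possible. Each $K_j$, together with the next gap, lies in two intersecting intervals. Thus $t\ge100$. For $j<t$, no clique of $G^-$ contains the first nodes of both $K_j$ and $K_{j+1}$. Define the \emph{windows}
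\[
U_i=K_{5i-3}\cup K_{5i-2}\cup K_{5i-1}\qquad(i=1,\dots,18).
\]
A clique of $G^-$ that meets $U_i$ lies in $K_{5i-4}\cup\dots\cup K_{5i}$. So cliques meeting different windows are disjoint. Moreover, at least three cliques are needed to cover a window.

Let $M_i\ge0$ be the largest increase of $w^Tx$ that can be achieved within $\qstab(G^-)$ by changing $x$ only on $U_i$.

\begin{myclaim}\label{cl:three}
There are maximal cliques $C_1,C_2,C_3$ of $G^-$, in this order and all meeting $U_i$, such that $C_1\cap C_3=\emptyset$, the segment $P$ between $C_1$ and $C_3$ lies in $C_2$, and $s(C_1)+s(C_2)+s(C_3)\le M_i$.
\end{myclaim}
\noindent
By LP duality, there are numbers $z_C\ge0$ for the maximal cliques $C$ meeting $U_i$, with $\sum_{C\ni v}z_C\ge w_v\ge1$ for $v\in U_i$ and
\[
M_i=\sum_Cz_C\big(1-x(C\setminus U_i)\big)-\sum_{v\in U_i}w_vx_v\ge\sum_Cz_C\,s(C).
\]
So $z$ is a fractional cover of $U_i$ by segments. Interval matrices are totally unimodular, hence $U_i$ has a cover by maximal cliques of total slack at most $M_i$. Make it inclusion-minimal and take its first three members.
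$\Diamond$\\

Renumber the windows so that $M_1\le M_2\le\dots\le M_{18}$. Let $y$ arise from $x$ by making the optimal changes in $U_3,\dots,U_{18}$. Then $y\in\qstab(G^-)$ and
\begin{equation}\label{eq:gain}
w^Ty=w^Tx+\sum_{i=3}^{18}M_i\ge w^Tx+8(M_1+M_2).
\end{equation}
For each of $U_1$ and $U_2$, fix the cliques of Claim~\ref{cl:three} and call them a \emph{site}. On both sites we have $y=x$.

We now construct a random set $Z$ with marginals $y$. Removing the two sets $P$ leaves two segments. Each of them begins with the clique $C_3$ of one site and ends with the clique $C_1$ of the other. By Claim~\ref{cl:order}, each induces an interval graph in $G^-$. So we can choose in each segment, independently, a random stable set of $G^-$ with marginals $y$. Let $Z$ be their union.

At each site, put $\lambda_1=1-x(C_1\cap C_2)$ and $\lambda_2=1-x(C_2\cap C_3)$. With probability $\lambda_1\lambda_2$, the set $Z$ misses $C_2\setminus P$. In that case add at most one node of $P$ to $Z$, taking $v$ with probability $x_v/(\lambda_1\lambda_2)$. This is possible because $x(P)\le\lambda_1+\lambda_2-1\le\lambda_1\lambda_2$. Now $Z$ has marginals $y$.

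By Claim~\ref{cl:order}, every edge of $G^-[Z]$ joins $X^\circ$ to $Y^\circ$ in one of the following three \emph{crossings} of a site:
\[
\begin{array}{c|ccc}
(C,C')\ &\ (C_1,C_2)&(C_2,C_3)&(C_1,C_3)\\ \hline
(X^\circ,Y^\circ)\ &\ (C_1\setminus C_2,\,P)\quad&(P,\,C_3\setminus C_2)\quad&(C_1,C_3)
\end{array}
\]
For a crossing, put $X=C\setminus C'$, $W=C\cap C'$, $Y=C'\setminus C$ and $\lambda=1-x(W)$. Then $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$, and $Z$ misses $W$ whenever it meets $X^\circ\cup Y^\circ$. If $\lambda=0$, then $Z$ misses $X^\circ\cup Y^\circ$ and we ignore the crossing. Otherwise the construction gives
\begin{equation}\label{eq:joint}
\Pr(u,v\in Z)=x_ux_v/\lambda\qquad(u\in X^\circ,\ v\in Y^\circ).
\end{equation}

\begin{myclaim}\label{cl:holes}
The sets $A_J\cap X$ and $B_J\cap Y$ satisfy the hypothesis of Lemma~\ref{lem:local}(b).
\end{myclaim}
\noindent
Consider an induced $4$-cycle of $G$ with $u,u'\in X$ and $v,v'\in Y$, where $u$ is before $u'$ and the edges between $X$ and $Y$ are $uv$ and $u'v'$. An interval $J$ containing $u$ and $v$ also contains $u'$. As $u'v\notin E$, we get $u'\in A_J$ and $v\in B_J$, and so $u\in A_J$. Now $v'$ is adjacent to $u'$ but not to $u$, which forces $v'\in B_J$.
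$\Diamond$\\

Call $J$ \emph{active} at a crossing if $A_J$ meets $X^\circ$ and $B_J$ meets $Y^\circ$. By Claim~\ref{cl:order}, the set $A_J$ cannot meet both $C_1$ and $P$, the set $B_J$ cannot meet both $P$ and $C_3$, and $A_J$ cannot meet both sites. So $J$ is active at no more than one crossing. At that crossing, the sets $A=A_J\cap X$ and $B=B_J\cap Y$ lie in $X^\circ$ and $Y^\circ$, respectively.

For each active $J$, we \emph{repair} $Z$ as follows. If $Z$ meets only $A$, only $B$, or both, replace $Z\cap(A\cup B)$ by a heaviest stable set of $G[A]$, $G[B]$ or $G[A\cup B]$, respectively.

\begin{myclaim}\label{cl:repair}
The repair leaves no edge of $G^-[Z]$ inside $A\cup B$, and does not increase the number of other edges of $G^-[Z]$ at any crossing. In expectation it lowers $w(Z)$ by at most $2\rho(A,B)/\lambda$.
\end{myclaim}
\noindent
By Claim~\ref{cl:order}, a node of $A_J\setminus A$ lies in $W$ or before $C$. In the first case it is not in $Z$ when a repair takes place. In the second case it has no neighbor in $Y$ in $G^-$. The symmetric statement holds for $B_J\setminus B$. Hence all nodes of $A$ have the same $G^-$-neighbors in $Z\setminus(A\cup B)$, and so do all nodes of $B$. Repairs for other intervals do not touch $A_J\cup B_J$. This proves the first sentence.

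Let $w_A$ and $w_B$ be the largest weights in $A$ and in $B$, and put
\[
D=w_A+w_B-\alpha(G[A\cup B],w)\in[0,2].
\]
Let $d_v=w_A-w_v$ on $A$ and $d_v=w_B-w_v$ on $B$. Then $d\ge0$, and $d_a+d_b\ge D$ for every non-edge $ab$ of $G$ between $A$ and $B$. The vertex cover polyhedron of a bipartite graph is integral, so $\sum_vd_vx_v\ge D\,\pi(A,B)$. By \eqref{eq:joint} and Lemma~\ref{lem:local}(c), the expected change of $w(Z)$ is
\[
\sum_{v\in A\cup B}d_vx_v-D\,\frac{x(A)x(B)}\lambda\ \ge\ -\frac D\lambda\,\rho(A,B)\ \ge\ -\frac2\lambda\,\rho(A,B).\qquad\Diamond
\]

After all repairs, delete one end of each remaining edge of $G^-[Z]$, at a cost of at most $2$ per edge. The result is a stable set of $G^-$.

By \eqref{eq:joint} and Claim~\ref{cl:repair}, the expected number of remaining edges at a crossing is at most $\sum'x_ux_v/\lambda$, in the notation of Lemma~\ref{lem:local}(b). By Claims \ref{cl:holes} and \ref{cl:repair} and parts (b) and (a) of that lemma, the total expected loss at the crossing is at most
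\[
\frac2\lambda\,\rho(X,Y)\le4\big(s(C)+s(C')\big).
\]
The three crossings of the site for $U_i$ therefore lose at most $8M_i$, by Claim~\ref{cl:three}. With \eqref{eq:gain} we conclude that
\[
\alpha(G,w)=\alpha(G^-,w)\ge w^Ty-8(M_1+M_2)\ge w^Tx.\qquad\Box
\]
\end{proof}

Corollary~\ref{cor:strips} is part (ii) of Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:circular} it gives part (iii), which completes the proof.

\section{Conclusion and future research}

We have shown that the beta body equals the stable set polytope for all connected claw-free graphs of large stability number, and for all those with a simplicial clique. The latter include the connected line graphs and, by \cite{CSSS}, the connected claw-free graphs without even holes. For strip compositions, the facet descriptions in \cite{GGV,PW} were not needed.

A minimally $\hbar$-imperfect graph is connected, so Theorem~\ref{thm:main} also restricts the obstructions.

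\begin{corollary}
Every minimally $\hbar$-imperfect claw-free graph $G$ has no simplicial clique and satisfies $\alpha(G)<200$. If $G$ is not a fuzzy circular interval graph, then $\alpha(G)\le3$.
\end{corollary}

For every graph $G$ covered by Theorem~\ref{thm:main}, we obtain the following.
\begin{itemize}
\item The number $\beta(G,w)$ can be computed in polynomial time, by the weighted stable set algorithm for claw-free graphs \cite{Minty,NT}.
\item For all real $c$ and positive $w$, the Cauchy--Schwarz inequality gives the energy bound $\|H(c)\|^2\le\alpha(G,w)\sum_vc_v^2/w_v$.
\item By \cite[Theorem 1]{Xu26}, the sample complexity parameter of single-copy shadow tomography equals $1/\chi_f(G)$, where $\chi_f$ is the fractional chromatic number, and Clifford measurements attain it.
\item The nodes with $|m_v|\ge\varepsilon$ induce a graph with $\chi_f\le\varepsilon^{-2}$. A bound of this order was conjectured for arbitrary Pauli strings in \cite{KGKB}, and it fails in general \cite{SLH}.
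\end{itemize}

The criterion of Theorem~\ref{thm:criterion} is exact when $\alpha(G)=2$. Indeed, by \eqref{eq:square}, the eigenvalues of $T_G(uc)$ have only real roots in $u$ if and only if $\|H(c)\|^2\le2\|c\|^2$. This holds for all real $c$ if and only if $x(V)\le2$ is valid for $\be(G)$.

Among claw-free graphs, Problem~\ref{prob} remains open only for graphs without a simplicial clique in the following two classes:
\begin{itemize}
\item graphs with stability number $2$ or $3$, where both behaviors occur;
\item fuzzy circular interval graphs with stability number between $4$ and $199$.
\end{itemize}
We know of no $\hbar$-imperfect graph in the second class. If there is none, then the bound $200$ in Theorem~\ref{thm:main} can be replaced by $4$, which would be best possible.

\begin{thebibliography}{99}
\bibitem{BENW} S. Bianchi, M. Escalante, G. Nasini, A. Wagler: Lov\'asz-Schrijver PSD-operator on claw-free graphs. arXiv:1612.02670 (2016)
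\bibitem{CEM} A. Chapman, S.J. Elman, R.L. Mann: A unified graph-theoretic framework for free-fermion solvability. arXiv:2305.15625 (2023)
\bibitem{CSSS} M. Chudnovsky, A. Scott, P. Seymour, S. Spirkl: A note on simplicial cliques. Discrete Math. 344, 112470 (2021)
\bibitem{CS} M. Chudnovsky, P. Seymour: Claw-free graphs. V. Global structure. J. Combin. Theory Ser. B 98, 1373--1410 (2008)
\bibitem{Chvatal} V. Chv\'atal: On certain polytopes associated with graphs. J. Combin. Theory Ser. B 18, 138--154 (1975)
\bibitem{Edmonds} J. Edmonds: Maximum matching and a polyhedron with 0,1-vertices. J. Res. Nat. Bur. Standards 69B, 125--130 (1965)
\bibitem{EOSV} F. Eisenbrand, G. Oriolo, G. Stauffer, P. Ventura: The stable set polytope of quasi-line graphs. Combinatorica 28, 45--67 (2008)
\bibitem{ECF} S.J. Elman, A. Chapman, S.T. Flammia: Free fermions behind the disguise. Commun. Math. Phys. 388, 969--1003 (2021)
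\bibitem{Fendley} P. Fendley: Free fermions in disguise. J. Phys. A 52, 335002 (2019)
\bibitem{GGV} A. Galluccio, C. Gentile, P. Ventura: The stable set polytope of claw-free graphs with stability number at least four, I and II. J. Combin. Theory Ser. B 107 and 108 (2014)
\bibitem{dGHG} C. de Gois, K. Hansenne, O. G\"uhne: Uncertainty relations from graph theory. Phys. Rev. A 107, 062211 (2023)
\bibitem{HO} M.B. Hastings, R. O'Donnell: Optimizing strongly interacting fermionic Hamiltonians. Proc. STOC 2022, 776--789
\bibitem{KGKB} R. King, D. Gosset, R. Kothari, R. Babbush: Triply efficient shadow tomography. PRX Quantum 6, 010336 (2025)
\bibitem{Minty} G.J. Minty: On maximal independent sets of vertices in claw-free graphs. J. Combin. Theory Ser. B 28, 284--304 (1980)
\bibitem{NT} D. Nakamura, A. Tamura: A revision of Minty's algorithm for finding a maximum weight stable set of a claw-free graph. J. Oper. Res. Soc. Japan 44, 194--204 (2001)
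\bibitem{PW} A. P\^echer, A. Wagler: On facets of stable set polytopes of claw-free graphs with stability number 3. Discrete Math. 310, 493--498 (2010)
\bibitem{SLH} J. Stempin, S. Llorens, F. Huber: Counterexamples to the fractional coloring conjecture for triply efficient shadow tomography. arXiv:2608.20113 (2026)
\bibitem{Szego} G. Szeg\H{o}: Orthogonal Polynomials, 4th edn. American Mathematical Society (1975)
\bibitem{XSW} Z.-P. Xu, R. Schwonnek, A. Winter: Bounding the joint numerical range of Pauli strings by graph parameters. PRX Quantum 5, 020318 (2024)
\bibitem{Xu25} Z.-P. Xu, J. Wang, Q. Ye, G. Ko{\ss}mann, R. Schwonnek, A. Winter: Simultaneous variances of Pauli strings, weighted independence numbers, and a new kind of perfection of graphs. arXiv:2511.13531 (2025)
\bibitem{Xu26} Z.-P. Xu, Q. Ye, J. Wang, G. Ko{\ss}mann, A. Winter, R. Schwonnek: Optimal strategies for shadow tomography with limited resources. arXiv:2608.08429 (2026)
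\end{thebibliography}

\end{document}
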